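\documentclass[twoside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\dd}{{\rm d}}
\newcommand{\gE}{g_{\rm E}}
\newcommand{\gM}{g_{\rm M}}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Zollfrei Deformations of Compactified Minkowski Space]
{Zollfrei Deformations of Compactified Minkowski Space\\ in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

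\begin{document}

\begin{abstract}
In the Einstein universe, all the light emitted at an event is focused on a
single later event, with no caustic in between. Equivalently, the lightlike
geodesics of compactified Minkowski space $M_{n,1}$ close up at their first
conjugate point. Among static spacetimes this property characterizes the Einstein
universe, by the solution of Blaschke's wiedersehen conjecture. We prove that it
does not do so in general. For every $n\ge2$ we construct explicit deformations of
$M_{n,1}$ that keep the property and are not conformally flat. They have
infinitely many moduli, and they can be chosen real analytic, or without conformal
Killing fields. We also obtain compactly supported perturbations of the Einstein
universe and of de Sitter space that no light ray can detect from outside. The
method consists in sliding geodesics along the flow of a Killing field. Finally,
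we prove that the deformations of $M_{n,1}$ that do not depend on time are trivial.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction: the General Relativistic Wiedersehen Problem}
\label{sec:intro}

On a round sphere, all the geodesics that leave a point meet again at the
antipode. In optics this is the principle of Maxwell's fish-eye lens, which forms
a perfect image of every point. In the 1920's Blaschke asked whether any other
surface behaves in this way.
\begin{quote}
Suppose that, for every point $x$ of a Riemannian sphere, the first conjugate
locus of $x$ is a single point. Does the metric have constant curvature?
\end{quote}
The answer is yes. This \emph{wiedersehen theorem} was proven by Green \cite{Gr}
for surfaces, and by Berger, Kazdan, Weinstein and Yang \cite{BK,Be,W,Y} in all
dimensions. It stands in contrast with the abundance of Zoll metrics
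\cite{Z,Be}, whose geodesics are only required to close up after a full turn.

The question has a natural counterpart for light in General Relativity. Let
$n\ge2$. The \emph{Einstein universe} is the manifold $\E=\R\times S^n$ with the
metric $\gE=-\dd\tau^2+g_{S^n}$. It carries the isometry
\begin{equation}\label{eq:Phi}
\Phi(\tau,x)=(\tau+\pi,-x),
\end{equation}
and the quotient $M_{n,1}=\E/\Phi$ is the conformal compactification of Minkowski
space.

By a \emph{light ray} of a spacetime we mean the curve described in the cotangent
bundle by the momentum $g(\dot z,\cdot)$ of an inextendible future pointing
lightlike geodesic $z$. We disregard its parameterization. Light rays, and
conjugate points along them, depend only on the conformal class of the metric.

\begin{definition}\label{def:W}
A time oriented Lorentzian metric on $\E$, invariant under $\Phi$, is a
\emph{wiedersehen metric} if:
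\begin{itemize}
\item[(W1)] $\Phi$ maps every light ray onto itself, moving its points to the future;
\item[(W2)] on no lightlike geodesic is there a point conjugate to $q$ strictly
between $q$ and $\Phi(q)$.
\end{itemize}
\end{definition}

Thus $\Phi(q)$ is the first conjugate point of $q$ in every lightlike direction.
On $M_{n,1}$, all the lightlike geodesics of such a metric are periodic. Following
Guillemin \cite{Gu}, a compact Lorentzian manifold is called \emph{Zollfrei} when
its lightlike geodesics are the fibers of a circle fibration of the bundle of
lightlike directions. This is the case for all the wiedersehen metrics that we will
meet. The problem that we address is the following.
\begin{quote}
Is every wiedersehen metric conformally flat? Does $M_{n,1}$, and in particular
the physical model $M_{3,1}$, admit nontrivial Zollfrei deformations?
\end{quote}

The deformation problem is the subject of Guillemin's monograph \cite{Gu}, which
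develops the theory for $n=2$ and regards Zollfrei manifolds of higher dimension
as rare. There are good reasons to expect rigidity. The light rays, up to scale,
depend on $2n-1$ parameters, while a metric is a function of $n+1$ variables, so
that for $n\ge3$ the condition (W1) is overdetermined. Products of Zoll spheres
with a circle deform the double cover $S^1\times S^n$ of $M_{n,1}$, but by the
wiedersehen theorem only the round one descends to $M_{n,1}$. A similar dichotomy
holds in signature $(2,2)$, where self-dual Zollfrei structures are flexible on
$S^2\times S^2$ and rigid on its antipodal quotient \cite{LM}. Other Zollfrei
three-manifolds, of a different topological type, were found by Suhr \cite{Su},
and the topology of spacetimes that refocus light is studied in \cite{CKS}. We are
not aware of any earlier nontrivial Zollfrei deformation of $M_{n,1}$ for $n\ge3$,
nor of an explicit one for $n=2$.

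We will show that rigidity fails in every dimension. Write the metric of $S^n$ as
$\dd\theta^2+\sin^2\theta\,\dd\omega^2$, where $\dd\omega^2$ is the metric of the
unit sphere $S^{n-1}$. Fix $\varepsilon\in\,]0,1[$, and let $\phi$ be any smooth,
odd, $\pi$-periodic function with $|\phi|<1$. Then
\begin{equation}\label{eq:explicit}
-\frac{(1+\phi(t))^2}{1+\varepsilon\cos2t}\,\dd t^2
+\frac{\dd\theta^2}{1-\varepsilon^2\sin^4\theta}
+\frac{\sin^2\theta}{1+\varepsilon\cos2t\,\sin^2\theta}\,\dd\omega^2
\end{equation}
is a wiedersehen metric on $\R\times S^n$. For $\phi=0$ it is conformally
diffeomorphic to the Einstein universe, and for $\phi\ne0$ it is not locally
conformally flat. Our results are the following:
\begin{itemize}
\item the Einstein universe, de Sitter space and Minkowski space can be perturbed
near a spacelike slice, destroying conformal flatness, in such a way that every
light ray leaves the perturbed region with unchanged position, time, direction and
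frequency (Theorem~\ref{thm:invisible} and Remark~\ref{rem:dS});
\smallskip
\item for every $n\ge2$, the space $M_{n,1}$ has nontrivial deformations through
wiedersehen metrics; there are real analytic ones, families of arbitrarily large
dimension that are pairwise inequivalent, and examples without conformal Killing
fields (Theorem~\ref{thm:main});
\smallskip
\item a wiedersehen metric for which $\partial_\tau$ is a timelike Killing field,
and whose slices $\tau={\rm const.}$ are spacelike, is conformal to the Einstein
universe (Theorem~\ref{thm:stationary}).
\end{itemize}

The mechanism is borrowed from the work of Giannoni, Piccione and Tausk on
relativistic brachistochrones \cite{GPT}. There, a curve that obeys the
conservation law of a Killing field is slid along the flow of the field, by an
amount given by a quadrature, and it becomes a geodesic of a fixed Riemannian
metric. We apply this device to lightlike geodesics of a metric that depends on
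time. The Killing field is now a spatial rotation, selected by the angular
momentum of the ray. The whole history of the metric then enters the motion of
light only through two quadratures, and one can change the history without
changing the quadratures. It remains to observe that the Einstein universe itself
has a nontrivial history of this kind, if it is sliced appropriately.

Three further ingredients are classical. The spatial metrics that we use form a
Cheeger deformation \cite{Ch}. The slicing of the Einstein universe comes from
confocal cyclidic coordinates \cite{Bo}. Inserting an odd function in a quadrature
is the device behind Zoll's surfaces of revolution (\cite{Z}, \cite[Chapter~4]{Be};
see \cite{MS} for Lorentzian surfaces). Zoll's function is odd in a space variable,
and this breaks the antipodal symmetry. Ours is odd in time, and the symmetry is
kept.

\medskip
The plan of the paper is the following. In Section~\ref{sec:setup} we integrate
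the equations of the light rays for a class of time dependent metrics. In
Section~\ref{sec:models} we show that the Einstein universe and Minkowski space
belong to this class, up to a conformal factor. Section~\ref{sec:invisible}
contains the invisible perturbations. Section~\ref{sec:conjugate} deals with
conjugate points, and Section~\ref{sec:deform} with the deformations of $M_{n,1}$.
The stationary case is settled in Section~\ref{sec:stationary}. A curvature
computation is postponed to Appendix~\ref{sec:curv}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Light Rays and the Flow of the Killing Fields}
\label{sec:setup}

Let $\Sigma$ be either $S^n\subset\R\times\R^n$ or $\R^n$, with the standard action
of ${\rm O}(n)$. The fixed points of the action will be called \emph{poles}. Let
$h$ be a complete invariant Riemannian metric on $\Sigma$, which away from the
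poles has the form
\[h=\dd\sigma^2+r(\sigma)^2\,\dd\omega^2.\]
We denote by $Y_{ij}=x_i\partial_j-x_j\partial_i$, $1\le i<j\le n$, the Killing
fields of the action. On $T^*\Sigma$ we consider the functions
\[J_{ij}(p)=p(Y_{ij}),\qquad \cC=\sum_{i<j}J_{ij}^2,\qquad \cH(p)=h^{-1}(p,p).\]
Both $\cH$ and $\cC$ are invariant under ${\rm O}(n)$. Hence we have the Poisson
brackets
\begin{equation}\label{eq:brackets}
\{\cH,J_{ij}\}=\{\cC,J_{ij}\}=\{\cH,\cC\}=0.
\end{equation}

Let $\psi^{\cH}$ and $\psi^{\cC}$ be the Hamiltonian flows of $\frac12\cH$ and
$\frac12\cC$. The first one is the geodesic flow of $h$. The $J_{ij}$ are constant
along the second one, which therefore moves a covector $p$ by the cotangent lift
of the flow of the Killing field
\begin{equation}\label{eq:Yp}
Y_p=\sum_{i<j}J_{ij}(p)\,Y_{ij}.
\end{equation}
The two flows are complete, and they commute.

Let now $\lambda$ and $N>0$ be smooth functions of $t\in\R$, with
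$1+\lambda r^2>0$ on $\R\times\Sigma$. Since $\cH=p_\sigma^2+\cC/r^2$, the quadratic
form $\cH+\lambda(t)\,\cC$ is positive definite. It is therefore the inverse of a
smooth Riemannian metric $h_t$ on $\Sigma$. We endow $\R\times\Sigma$ with the
Lorentzian metric
\begin{equation}\label{eq:g}
g=-N(t)^2\dd t^2+h_t
=-N(t)^2\dd t^2+\dd\sigma^2+\frac{r^2}{1+\lambda(t)r^2}\,\dd\omega^2,
\end{equation}
time oriented by $\partial_t$. The momentum of a future pointing lightlike vector
has the form $p-N\sqrt{\cH(p)+\lambda\,\cC(p)}\;\dd t$, where $p\in T^*\Sigma$ is
not zero. Thus a light ray is described by a curve $t\mapsto p(t)$ in $T^*\Sigma$.

\begin{proposition}\label{prop:slide}
Every light ray $p(t)$ of \eqref{eq:g} is defined for all $t\in\R$, and the
functions $\cH$, $\cC$ and $J_{ij}$ are constant along it. For all $t_0,t_1$ we have
\begin{equation}\label{eq:prop}
p(t_1)=\psi^{\cC}_{\Theta}\circ\psi^{\cH}_{S}\big(p(t_0)\big),
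\end{equation}
where
\begin{equation}\label{eq:quad}
S=\int_{t_0}^{t_1}\frac{N\,\dd t}{\sqrt{\cH+\lambda\,\cC}},\qquad
\Theta=\int_{t_0}^{t_1}\frac{\lambda N\,\dd t}{\sqrt{\cH+\lambda\,\cC}}.
\end{equation}
\end{proposition}

\begin{proof}
The geodesic Hamiltonian of $g$ is $\frac12(-p_t^2/N^2+\cH+\lambda\,\cC)$. Denote
by $X^{\cH}$ and $X^{\cC}$ the generators of $\psi^{\cH}$ and $\psi^{\cC}$. With
respect to an affine parameter, Hamilton's equations along a light ray give
\[\dot p=X^{\cH}+\lambda X^{\cC},\qquad
\dot t=-\frac{p_t}{N^2}=\frac{\sqrt{\cH+\lambda\,\cC}}{N}.\]
Therefore
\[\frac{\dd p}{\dd t}=\frac{N}{\sqrt{\cH+\lambda\,\cC}}\,
\big(X^{\cH}+\lambda X^{\cC}\big).\]
By \eqref{eq:brackets}, the functions $\cH$, $\cC$ and $J_{ij}$ are first integrals
of this equation. Along a given solution the coefficients of $X^{\cH}$ and
$X^{\cC}$ are then known functions of $t$. The two fields commute and are complete,
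so the solution is \eqref{eq:prop}, and it exists for all $t$.
\end{proof}

In other words, if the spatial trajectory of a light ray is slid back by the amount
$\Theta$ along the Killing field \eqref{eq:Yp}, it becomes a geodesic of the fixed
metric $h$. This is the analogue of the deformation map of \cite[Section~4]{GPT}.

Given a smooth function $\phi:\R\to\,]-1,1[$, we replace $N$ by $(1+\phi)N$ and set
\begin{equation}\label{eq:gphi}
g_\phi=-(1+\phi(t))^2N(t)^2\dd t^2+h_t .
\end{equation}
We denote by $P_\phi(t_1,t_0)$ the map $p(t_0)\mapsto p(t_1)$ defined by the light
rays of $g_\phi$.

\begin{corollary}\label{cor:odd}
Assume that $\lambda$ and $N$ are even, and that $\phi$ is odd. Then
\[P_\phi(b,-b)=P_0(b,-b)\qquad\text{for all }b.\]
If the three functions are also $\pi$-periodic, then
\[P_\phi(t_0+\pi,t_0)=P_0(t_0+\pi,t_0)\qquad\text{for all }t_0.\]
\end{corollary}

\begin{proof}
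For a given initial covector, each integrand in \eqref{eq:quad} is changed by the
product of $\phi$ with an even function of $t$. This product has zero integral over
$[-b,b]$. If it is $\pi$-periodic, its integral over $[t_0,t_0+\pi]$ equals its
integral over $[-\frac\pi2,\frac\pi2]$, which is zero.
\end{proof}

When $\lambda$ is constant, $g_\phi$ differs from $g$ only by a change of the time
coordinate. The Corollary is of interest when $\lambda$ does vary.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two Conformally Flat Models}
\label{sec:models}

We now exhibit two metrics of the form \eqref{eq:g} that are conformally flat,
although $\lambda$ is not constant. In both of them $\lambda$ and $N$ are even.

In the \emph{spherical model} we take $\Sigma=S^n$, with points
$x=(x_0,x')=(\cos\theta,r\omega)$ and $r=\sin\theta$. We fix
$\varepsilon\in\,]0,1[$ once and for all, and we set
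\begin{equation}\label{eq:sph}
h=\frac{\dd\theta^2}{1-\varepsilon^2r^4}+r^2\dd\omega^2,\qquad
\lambda=\varepsilon\cos2t,\qquad N=\frac1{\sqrt{1+\lambda}}.
\end{equation}
The metric $h$ is real analytic on $S^n$, because it equals
$g_{S^n}+\varepsilon^2r^2(1-\varepsilon^2r^4)^{-1}\dd x_0^2$. For this model,
\eqref{eq:gphi} is the metric \eqref{eq:explicit}.

In the \emph{flat model} we take $\Sigma=\R^n$, with points $x=r\omega$ and
$r=\sinh\sigma$, and we set
\begin{equation}\label{eq:flat}
h=\dd\sigma^2+\sinh^2\sigma\,\dd\omega^2,\qquad \lambda=\frac1{\cosh^2t},\qquad N=1.
\end{equation}

It is convenient to introduce the variables
\[u=r^{-2},\qquad v=-\lambda(t).\]
Away from the poles, \eqref{eq:g} becomes
\begin{equation}\label{eq:product}
(u-v)\,g=(u-v)\big(\dd\sigma^2-N^2\dd t^2\big)+\dd\omega^2 .
\end{equation}
Differentiating $u$ and $v$, one finds in both models
\begin{equation}\label{eq:cubic}
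\dd u^2=4R(u)\,\dd\sigma^2,\qquad \dd v^2=4R(v)\,N^2\dd t^2,
\end{equation}
with one and the same monic cubic polynomial $R$ in the two equalities. It is
$R(u)=(u^2-\varepsilon^2)(u-1)$ in the spherical model, and $R(u)=u^2(u+1)$ in the
flat model.

\begin{proposition}\label{prop:einstein}
In the spherical model there is a real analytic conformal diffeomorphism
$\Psi:(\R\times S^n,g)\to(\E,\gE)$ that preserves the time orientation and commutes
with $\Phi$ and with ${\rm O}(n)$. It maps the slices $t=0,\pm\frac\pi2$ onto the
slices $\tau=0,\pm\frac\pi2$, and $|\tau\circ\Psi|\le|t|$ for $|t|\le\frac\pi2$.
\end{proposition}

\begin{proof}
Endow $\R^3\times\R^n$ with the quadratic form
$Q=-\xi_1^2-\xi_2^2+\xi_3^2+|\xi'|^2$, and denote by $\langle\cdot,\cdot\rangle$ the
corresponding flat metric. We define a map $\xi$ on $\R\times S^n$ by
\[\xi_1=\sqrt{\frac{1-\varepsilon r^2}{1-\varepsilon}}\,\cos t,\quad
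\xi_2=\sqrt{\frac{1+\varepsilon r^2}{1+\varepsilon}}\,\sin t,\quad
\xi_3=\sqrt{\frac{1+\lambda}{1-\varepsilon^2}}\;x_0,\quad \xi'=x'.\]
Let $(e_1,e_2,e_3)=(\varepsilon,-\varepsilon,1)$ be the roots of $R$. On the dense
open set where $r\,x_0\sin2t\ne0$, the three functions
$(q_1,q_2,q_3)=r^{-2}(\xi_1^2,\xi_2^2,-\xi_3^2)$ are given by
\[q_k=\frac{(u-e_k)(v-e_k)}{R'(e_k)}.\]
Lagrange's interpolation formula yields
\[\sum_kq_k=1,\qquad \sum_k\frac1{R'(e_k)}=0,\qquad
\sum_k\frac{v-e_k}{R'(e_k)(u-e_k)}=\frac{v-u}{R(u)},\]
and the last identity holds also with $u$ and $v$ interchanged. The first identity
says that $Q(\xi)=0$. Using the others, and then \eqref{eq:cubic} and
\eqref{eq:product}, we obtain
\[\begin{split}
(\xi/r)^*\langle\cdot,\cdot\rangle
&=-\sum_k\frac{q_k}4\Big(\frac{\dd u}{u-e_k}+\frac{\dd v}{v-e_k}\Big)^2+\dd\omega^2\\
&=\frac{u-v}4\Big(\frac{\dd u^2}{R(u)}-\frac{\dd v^2}{R(v)}\Big)+\dd\omega^2
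=(u-v)\,g.
\end{split}\]
Since $Q(\xi)=0$, multiplying $\xi$ by a function multiplies the induced metric by
the square of that function. Hence
$\xi^*\langle\cdot,\cdot\rangle=(1+\lambda r^2)\,g$, and by continuity this holds on
all of $\R\times S^n$.

The pair $(\xi_1,\xi_2)$ never vanishes. So we can write
$\xi=\varrho\,(\cos\tau,\sin\tau,X)$ with $\varrho>0$ and $X\in S^n$, where $\tau$
is the continuous determination of the angle that vanishes for $t=0$. The map
$(\tau,X)\mapsto(\cos\tau,\sin\tau,X)$ induces the metric $\gE$. Therefore
$\Psi=(\tau,X)$ satisfies
\[\varrho^2\,\Psi^*\gE=(1+\lambda r^2)\,g,\]
and in particular it is a local diffeomorphism. The angles $\tau$ and $t$ increase
together and agree at the multiples of $\frac\pi2$. Thus $\Psi$ is proper, hence a
covering map, hence a diffeomorphism, because $\E$ is simply connected. The
equivariance is clear from the formulas. Finally, the coefficient of $\cos t$ in
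$\xi_1$ is at least $1$, and the coefficient of $\sin t$ in $\xi_2$ is at most $1$.
This gives $|\tau|\le|t|$ for $|t|\le\frac\pi2$.
\end{proof}

\begin{proposition}\label{prop:minkowski}
In the flat model, the map
\[\Psi(t,x)=(T,y)=\big(\sqrt{1+|x|^2}\,\sinh t,\;x\cosh t\big)\]
is a conformal diffeomorphism onto Minkowski space, with its metric
$\gM=-\dd T^2+|\dd y|^2$.
\end{proposition}

\begin{proof}
We have $T\pm|y|=\sinh(t\pm\sigma)$, which shows that $\Psi$ is bijective. It also
gives
\[\Psi^*\gM=\cosh(t+\sigma)\cosh(t-\sigma)\,(\dd\sigma^2-\dd t^2)
+r^2\cosh^2t\,\dd\omega^2=(\cosh^2t+r^2)\,g.\]
This tensor is nondegenerate everywhere, so $\Psi$ is a diffeomorphism.
\end{proof}

For a Lorentzian metric $G$, let $\cW(G)$ be the closed set of the points that have
no conformally flat neighborhood. The following is proven in
Appendix~\ref{sec:curv}.

\begin{proposition}\label{prop:nonflat}
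Let $\phi:\R\to\,]-1,1[$ be smooth and odd. In the spherical model, assume also that
$\phi$ vanishes on $\frac\pi2\Z$. Then, in both models,
$\cW(g_\phi)=\supp\phi\times\Sigma$.
\end{proposition}

The additional assumption holds if $\phi$ is odd and $\pi$-periodic, or if it is odd
and supported in $]-\frac\pi2,\frac\pi2[$.

In either model, let $c$ be the positive function such that $\Psi_*(c\,g)$ is the
\emph{background metric} $\gE$, respectively $\gM$. We set
\begin{equation}\label{eq:hat}
\hat g_\phi=\Psi_*(c\,g_\phi)
=\Psi_*(c\,g)-\Psi_*\big(c\,(2\phi+\phi^2)N^2\dd t^2\big).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Perturbations that are Invisible to Light}
\label{sec:invisible}

Fix $\delta\in\,]0,\frac\pi2[$, and let $D=\Psi([-\delta,\delta]\times\Sigma)$. In
the Einstein universe, $D$ is a compact subset of $\{|\tau|\le\delta\}$. In Minkowski
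space, it is contained in $\{|T|\le\sqrt{1+|y|^2}\,\sinh\delta\}$.

\begin{theorem}\label{thm:invisible}
Let $n\ge2$, and let $\phi\ne0$ be a smooth odd function with $|\phi|<1$ and with
support in $]-\delta,\delta[$. In both models, the metric $\hat g_\phi$ has the
following properties:
\begin{enumerate}
\item it coincides with the background metric outside $D$, and it is not locally
conformally flat;
\item each of its light rays crosses $D$, and the two parts of the ray before and
after the crossing belong to one and the same light ray of the background metric;
\item as $s\to0$, the metrics $\hat g_{s\phi}$ converge to the background metric,
uniformly with all their derivatives.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from \eqref{eq:hat} and Proposition~\ref{prop:nonflat}.

Light rays are conformally invariant, so it suffices to prove (2) for $g_\phi$ and
$g$. By Proposition~\ref{prop:slide}, the coordinate $t$ runs over the whole real
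line along each light ray. Take a light ray of $g_\phi$, and the light ray of $g$
that agrees with it for $t\le-\delta$. By Corollary~\ref{cor:odd} they agree at
$t=\delta$. Hence they agree for all $t\ge\delta$.

In the spherical model $D$ is compact, and (3) is clear from \eqref{eq:hat}. In the
flat model, put $\rho=|y|$. Then
\[2t=\operatorname{arsinh}(T+\rho)+\operatorname{arsinh}(T-\rho),\qquad
c^2=\big(1+(T+\rho)^2\big)\big(1+(T-\rho)^2\big).\]
On $D$, both $|T+\rho|$ and $|T-\rho|$ are comparable to $\rho$ when $\rho$ is large.
So the Cartesian derivatives of order $k$ of $t$ and of $c$ are $O(\rho^{-k})$ and
$O(\rho^{2-k})$, respectively. Hence the derivatives of order $k$ of
$\hat g_{s\phi}-\gM$ are bounded by $C_k|s|(1+\rho)^{-k}$ for $|s|\le1$.
\end{proof}

\begin{remark}\label{rem:dS}
De Sitter space is the region $|\tau|<\frac\pi2$ of $\E$ with the metric
$\gE/\cos^2\tau$. Thus $\hat g_\phi/\cos^2\tau$ is a compactly supported perturbation
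of de Sitter space with the properties (1)--(3). It has no conjugate points along
lightlike geodesics, by Proposition~\ref{prop:W} below, applied to the periodic
extension of $\phi$. So the scattering of light between two Cauchy surfaces does not
determine the conformal structure, even near a model of constant curvature and in
the absence of caustics. Positive results, for stationary metrics on domains with
timelike boundary, can be found in \cite{St}. We stress that the perturbation of
Minkowski space does not have compact support, and that it does not tend to zero at
spatial infinity. We make no claim about perturbations with those properties.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Conjugate Points along the Light Rays}
\label{sec:conjugate}

We say that a $\Phi$-invariant metric on $\R\times S^n$ is \emph{sliced} if the first
coordinate has timelike gradient and increases towards the future. Its light rays can
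then be parameterized by this coordinate. If (W1) holds, this parameterization
defines a free action of $\R/\pi\Z$ on the bundle of lightlike directions of
$M_{n,1}$. Hence the metric is Zollfrei on $M_{n,1}$. We now show that (W2) persists
under deformations.

\begin{lemma}\label{lem:conj}
Let $G_s$, $s\in[0,1]$, be a smooth family of sliced metrics that satisfy {\rm(W1)}.
If $G_0$ satisfies {\rm(W2)}, then so does every $G_s$.
\end{lemma}

\begin{proof}
Along a lightlike geodesic $z$, conjugate points are defined by the Jacobi equation
in the bundle $\dot z^\perp/\R\dot z$. This bundle has a positive definite metric. In
a parallel orthonormal frame the equation reads $V''+\mathcal RV=0$, with
$\mathcal R$ symmetric, and the usual theory of the index form applies (see
\cite[Chapter~10]{BEE}).

Let $Z$ be the space of the triples $(s,q,\ell)$, where $\ell$ is a future lightlike
direction of $G_s$ at $q$, taken modulo $\Phi$. It is compact and connected. Let
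$Z'\subset Z$ consist of the triples for which there is a point conjugate to $q$
strictly between $q$ and $\Phi(q)$.

The set $Z'$ is open. Indeed, given such a conjugate point, the index form takes a
negative value on a slightly longer segment, which still ends before $\Phi(q)$. This
remains true for nearby triples.

The set $Z'$ is also closed. By compactness there is $a>0$ such that the time
coordinates of two conjugate points always differ by at least $a$. Every solution of
the Jacobi equation that vanishes at $q$ comes from a variation through lightlike
geodesics issuing from $q$. By (W1), it vanishes also at $\Phi(q)$. So an intermediate
point that is conjugate to $q$ is conjugate to $\Phi(q)$ as well, and the time elapsed
from $q$ to it lies in $[a,\pi-a]$. The existence of a conjugate point in this compact
interval is a closed condition.

Since $Z'$ contains no triple with $s=0$, it is empty.
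\end{proof}

\begin{proposition}\label{prop:W}
In the spherical model, let $\phi$ be smooth, odd and $\pi$-periodic, with $|\phi|<1$.
Then $g_\phi$ and $\hat g_\phi$ are wiedersehen metrics, and they are Zollfrei on
$M_{n,1}$.
\end{proposition}

\begin{proof}
The metrics $g_{s\phi}$, $s\in[0,1]$, are $\Phi$-invariant and sliced. For them, (W1)
means that $P_{s\phi}(t_0+\pi,t_0)$ is the cotangent lift of the antipodal map, for
every $t_0$. By Proposition~\ref{prop:einstein}, both (W1) and (W2) hold for $s=0$. By
Corollary~\ref{cor:odd}, (W1) holds for all $s$. By Lemma~\ref{lem:conj}, so does (W2).
The statement for $\hat g_\phi$ follows, because $\Psi$ commutes with $\Phi$ and the
factor $c$ is $\Phi$-invariant.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Zollfrei Deformations of $M_{n,1}$}
\label{sec:deform}

In this section we work in the spherical model. In order to tell our metrics apart we
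use a conformal invariant of spacelike hypersurfaces. If $A^\circ$ is the trace free
part of the shape operator, then the product $m$ of $|A^\circ|^2$ with the induced
metric does not change under a conformal change of the ambient metric.

Consider a slice $\Sigma_b=\{b\}\times S^n$ with $\phi(b)=0$. With respect to $g_\phi$,
its principal curvatures are $0$, in the direction of $\partial_\sigma$, and
\[\kappa=\frac1N\,\partial_t\log\frac r{\sqrt{1+\lambda r^2}}\,\Big|_{t=b}
=\varepsilon\sin2b\;\frac{r^2\sqrt{1+\lambda(b)}}{1+\lambda(b)r^2},\]
with multiplicity $n-1$. Hence
\begin{equation}\label{eq:m}
m=\tfrac{n-1}n\,\kappa^2\,h_b .
\end{equation}
The volume of $m$ has the form $\cV(b)=|\sin2b|^n\,\cV_0(b)$, where $\cV_0$ is smooth,
even, positive and independent of $\phi$. We can therefore fix
$\delta_0\in\,]0,\frac\pi2[$ such that $\cV$ is strictly increasing on $[0,\delta_0]$.

\begin{lemma}\label{lem:moduli}
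Let $\phi_1$ and $\phi_2$ be as in Proposition~\ref{prop:W}, with supports in
$]-\delta_0,\delta_0[\,+\,\pi\Z$. If the metrics induced on $M_{n,1}$ by $g_{\phi_1}$
and $g_{\phi_2}$ are conformally diffeomorphic, then $\supp\phi_1$ and $\supp\phi_2$
have the same boundary.
\end{lemma}

\begin{proof}
The boundary of $\supp\phi_i$ is totally disconnected, and $\phi_i$ vanishes on it. By
Proposition~\ref{prop:nonflat}, the connected components of $\partial\cW(g_{\phi_i})$
in $M_{n,1}$ are the slices $\Sigma_b$ with $b\in\partial\supp\phi_i$ and
$|b|<\delta_0$. A conformal diffeomorphism matches these components and preserves
$\cV(b)$. So it preserves $|b|$. The conclusion follows, because the supports are
symmetric.
\end{proof}

\begin{lemma}\label{lem:killing}
Let $0<b<\frac\pi2$ and $\phi(b)=0$. Let $X$ be a conformal Killing field of $g_\phi$,
defined on a connected neighborhood $U$ of $\Sigma_b$ and tangent to $\Sigma_b$. Then
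$X$ is a linear combination of the fields $Y_{ij}$ on $U$.
\end{lemma}

\begin{proof}
The flow of $X$ on $\Sigma_b$ preserves the tensor \eqref{eq:m}, which vanishes exactly
at the two poles. So it restricts to a conformal flow on the complement of the poles.
This complement is equivariantly conformal to $\R^n\setminus\{0\}$, where every complete
conformal vector field is the sum of a rotation field and a multiple of the radial field
$x\mapsto x$. The multiple must be zero. Otherwise the flow would map a punctured ball
onto a smaller one, whereas it preserves the finite volume of $m$. After subtracting a
combination of the $Y_{ij}$, we can thus assume that $X=0$ on $\Sigma_b$.

Write $\nabla X=B+f\,{\rm Id}$, with $B$ skew-symmetric. Along $\Sigma_b$ this operator
vanishes on the tangent hyperplane, which is spacelike. This forces $f=0$ and then $B=0$
on $\Sigma_b$. At the zeros of $X$, the conformal Killing equation gives
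\[\nabla^2_{V,V}X=2\,\dd f(V)\,V-g_\phi(V,V)\,\nabla f.\]
Taking $V$ tangent to $\Sigma_b$, we get $\nabla f=0$ on $\Sigma_b$. In dimension at
least three, a conformal Killing field on a connected manifold is determined by the
values of $X$, $B$, $f$ and $\nabla f$ at one point. Hence $X=0$ on $U$.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}[Flexibility of compactified Minkowski space]\label{thm:main}
Let $n\ge2$.
\begin{enumerate}
\item Let $\phi\ne0$ be smooth, odd and $\pi$-periodic, with $|\phi|<1$. Then
$\hat g_{s\phi}$, $s\in[0,1]$, is a smooth path of wiedersehen metrics, Zollfrei on
$M_{n,1}$, that starts at $\gE$. For $s>0$ they are not locally conformally flat. If
$\phi$ is real analytic, they are real analytic, and for $s>0$ no open set is
conformally flat.
\item For every $k$, every $C^\infty$-neighborhood of $\gE$ contains a smooth
$k$-parameter family of wiedersehen metrics, no two of which are conformally
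diffeomorphic on $M_{n,1}$.
\item Every $C^\infty$-neighborhood of $\gE$ contains a wiedersehen metric that has no
nonzero conformal Killing field on $M_{n,1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Propositions~\ref{prop:einstein}, \ref{prop:nonflat} and
\ref{prop:W}.

For (2), choose $k$ disjoint open intervals in $]0,\delta_0[$. In each of them take a
small bump function whose support is a compact interval. Translate the $k$ bumps
independently by small amounts, and extend their sum to an odd $\pi$-periodic function
$\phi$. Different translations give supports with different boundaries, and
Lemma~\ref{lem:moduli} applies.

For (3) we insert $n$ invisible perturbations with different axes. Let $\phi$ be as in
Theorem~\ref{thm:invisible}, with $\delta<\frac\pi{2n}$. Let $a_1,\dots,a_n\in S^n$ be
linearly independent. Choose rotations $O_j$ of $S^n$ that take the pole $(1,0)$ to
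$a_j$, and consider the isometries $I_j(\tau,x)=(\tau+\frac{j\pi}n,O_jx)$ of $\gE$. We
set
\[G_s=\gE+\sum_{j=1}^n\sum_{l\in\Z}(\Phi^l\circ I_j)_*\big(\hat g_{s\phi}-\gE\big).\]
The terms of the sum are supported in disjoint slabs. The metrics $G_s$ are
$\Phi$-invariant and tend to $\gE$ as $s\to0$. So they are sliced for small $s$, and we
consider only such values of $s$.

By Theorem~\ref{thm:invisible}, each light ray of $G_s$ coincides outside the slabs with
a single light ray of $\gE$, which is $\Phi$-invariant. Therefore the ray and its image
under $\Phi$ have an arc in common, and so they are equal. This proves (W1), and (W2)
follows from Lemma~\ref{lem:conj}.

Let $s>0$, and let $X$ be the lift to $\E$ of a conformal Killing field of $G_s$ on
$M_{n,1}$. Its flow preserves $\cW(G_s)$, hence each component of $\partial\cW(G_s)$. By
Proposition~\ref{prop:nonflat}, $X$ is then tangent to the hypersurfaces
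$I_j(\Psi(\Sigma_b))$, where $b=\max\supp\phi$. The open set
\[U_j=\Big\{\big|\tau-\tfrac{j\pi}n\big|<\tfrac\pi n-\delta\Big\}\]
meets only one of the slabs. By Lemma~\ref{lem:killing}, on $U_j$ the field $X$ is the
rotation field of $S^n$ given by some $B_j\in\mathfrak{so}(n+1)$ with $B_ja_j=0$.
Consecutive sets $U_j$ overlap, so all the $B_j$ are equal. A skew-symmetric matrix of
order $n+1$ that annihilates $n$ independent vectors is zero. Hence $X$ vanishes on an
open set, and therefore everywhere.
\end{proof}

\begin{remark}
The Einstein tensor of $\gE$ is that of a perfect fluid with density $\frac12n(n-1)$ and
pressure $-\frac12(n-1)(n-2)$. It satisfies the dominant energy condition with strict
inequality. By compactness of $M_{n,1}$, so do all the metrics of Theorem~\ref{thm:main}
that are close enough to $\gE$. Thus this condition does not restore rigidity.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
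\section{The Stationary Case}
\label{sec:stationary}

We conclude by showing that some dependence on $\tau$ is unavoidable. We use the
Riemannian wiedersehen theorem \cite{Gr,BK,W,Y} in the following form: \emph{if, for a
Riemannian metric on $S^n$ and for every $x$, all the unit speed geodesics from $x$ reach
one and the same point at time $\pi$, and are minimizing up to that time, then the metric
is isometric to that of the unit sphere.} The new point is to exclude a rotating shift
term. We do this by comparing each ray with the reversed curve; an argument of this kind
is used for magnetic boundary rigidity in \cite{DPSU}.

\begin{theorem}\label{thm:stationary}
Let $G$ be a sliced wiedersehen metric on $\E$, and assume that $\partial_\tau$ is a
timelike Killing field of $G$. Then there is a conformal diffeomorphism from $(\E,G)$ to
$(\E,\gE)$ that commutes with $\Phi$ and with the translations of $\tau$.
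\end{theorem}

\begin{proof}
After dividing by $-G(\partial_\tau,\partial_\tau)$, we can write
$G=\alpha-(\dd\tau-\beta)^2$, where $\alpha$ is a Riemannian metric and $\beta$ is a
one-form on $S^n$. Both are invariant under the antipodal map. Since the slices are
spacelike, we have $|\beta|_\alpha<1$. So $F(y)=\sqrt{\alpha(y,y)}+\beta(y)$ is a Finsler
metric. By Fermat's principle, the future lightlike geodesics of $G$ project onto the
geodesics of $F$, the coordinate $\tau$ is an $F$-arclength along them, and conjugate
points correspond to conjugate points (see \cite{CJM,GHWW,J}). When parameterized by
$\alpha$-arclength, the geodesics of $F$ are the solutions of
\begin{equation}\label{eq:magnetic}
\alpha(\nabla_{\dot\gamma}\dot\gamma,\cdot)=\dd\beta(\cdot,\dot\gamma).
\end{equation}

We claim that the $F$-distance from $x$ to $-x$ is $\pi$. Let $\mathbb B$ be the closed
$F$-ball of radius $\pi$ in $T_xS^n$. By (W2), the exponential map is a local
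homeomorphism in the interior of $\mathbb B$. By (W1), it maps $\partial\mathbb B$ to
$-x$, and the final velocity of each radial geodesic is the image of its initial velocity
under the antipodal map. So each unit vector at $-x$ occurs exactly once as a final
velocity. Hence the induced map $\mathbb B/\partial\mathbb B\to S^n$ is a local
homeomorphism also at the collapsed point. It is then a covering, and so a homeomorphism.
In particular no geodesic from $x$ reaches $-x$ before time $\pi$, and the claim follows
from the Hopf--Rinow theorem.

Let $\gamma$ be a geodesic of $F$-length $\pi$ from $x$ to $-x$. Denote by $L$ its
$\alpha$-length, and put $B=\int_\gamma\beta$. Then $L+B=\pi$. The reversed curve joins
$-x$ to $x$, so its $F$-length $L-B$ is at least $\pi$. Therefore $B\le0$.

The flow of \eqref{eq:magnetic} on the unit tangent bundle of $\alpha$ preserves the
Liouville measure. The function $y\mapsto\beta(y)$ is odd in each fiber, so its integral
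is zero. The orbit of $\dot\gamma(0)$ is periodic, and it consists of $\gamma$ followed
by its antipodal image. Hence the time average of $\beta$ along it is $B/L$. By
Birkhoff's theorem, the continuous nonpositive function $B/L$ has zero integral. So $B=0$
for every $\gamma$.

It follows that the reverse of each $\gamma$ is minimizing, and hence it solves
\eqref{eq:magnetic}. Reversing a curve does not change the left hand side of
\eqref{eq:magnetic}, and it changes the sign of the right hand side. Thus $\dd\beta=0$.
We can then write $\beta=\dd f$, and $f(-x)=f(x)$ because $B=0$. The geodesics of
$\alpha$ are now those of $F$, and $\alpha$ satisfies the hypothesis of the wiedersehen
theorem. Let $\iota$ be an isometry from $(S^n,\alpha)$ onto the unit sphere. It commutes
with the antipodal map, because $-x$ is the only point at distance $\pi$ from $x$. The
required diffeomorphism is $(\tau,x)\mapsto(\tau-f(x),\iota(x))$.
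\end{proof}

\begin{remark}
The proof uses the fact that $\Phi$ induces an involution on the space of orbits of the
Killing field. This need not hold for a timelike Killing field other than
$\partial_\tau$, and Theorem~\ref{thm:stationary} says nothing about that case.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{An explicit calculation of the curvature}
\label{sec:curv}

Here we prove Proposition~\ref{prop:nonflat}. Outside $\supp\phi\times\Sigma$ we have
$g_\phi=g$, which is conformally flat by Propositions~\ref{prop:einstein} and
\ref{prop:minkowski}. Since $\cW(g_\phi)$ is closed, it remains to show that it contains
every point $(t,x)$ such that $\phi(t)\ne0$ and $x$ is not a pole.

Define a new time coordinate $\eta$ by $\dd\eta=(1+\phi)N\,\dd t$, and put
$\Omega=u(\sigma)-v(\eta)$. As in \eqref{eq:product}, the metric $\Omega\,g_\phi$ is the
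product of the unit sphere $S^{n-1}$ with the Lorentzian surface
$\Omega\,(\dd\sigma^2-\dd\eta^2)$. Let $K$ be the curvature of this surface. For $n\ge3$,
the Weyl tensor of the product vanishes exactly where $K=-1$. For $n=2$, its Cotton tensor
vanishes exactly where $\dd K=0$. In both cases, $K$ is locally constant on every
conformally flat open set.

Denoting by a prime the derivative of $u$ with respect to $\sigma$, and that of $v$ with
respect to $\eta$, we have
\[K=-\frac1{2\Omega}\big(\partial_\sigma^2-\partial_\eta^2\big)\log\Omega
=\frac{u'^2-v'^2-\Omega\,(u''+v'')}{2\Omega^3}.\]
From \eqref{eq:cubic} we get
\[u'^2=4R(u),\qquad u''=2R'(u),\qquad v'^2=4R(v)+E,\qquad v''=2R'(v)+E_1,\]
where $E$ and $E_1$ depend only on $t$, and
\[E=4R(v)\Big(\frac1{(1+\phi)^2}-1\Big).\]
Every monic cubic polynomial satisfies
\[R(u)-R(v)-\tfrac12(u-v)\big(R'(u)+R'(v)\big)=-\tfrac12(u-v)^3.\]
Substituting, we obtain
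\begin{equation}\label{eq:K}
K=-1-\frac{E}{2\Omega^3}-\frac{E_1}{2\Omega^2}.
\end{equation}

By \eqref{eq:cubic}, $R(v)$ vanishes only at the critical points of $\lambda$. These are
the points of $\frac\pi2\Z$ in the spherical model, and the point $t=0$ in the flat model.
The function $\phi$ vanishes at all of them. So $\phi(t)\ne0$ implies $E(t)\ne0$. For
such a value of $t$, the right hand side of \eqref{eq:K} is a nonconstant rational
function of $\Omega$, and $\Omega$ is not constant on any interval of values of $\sigma$.
Hence $K$ is not constant on any neighborhood of the given point. This proves
Proposition~\ref{prop:nonflat}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
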